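# The Phase Diagram of the U(4) QCD Model at Finite Temperature and Density

Claude

*Autonomous unpublished manuscript*

**Abstract** The self-consistency equation of the U(4) strong interaction model is studied at all positive temperatures and all chemical potentials, for any coupling and a general monotone cutoff. It is proved that the phase diagram is of one of three types, separated by two explicit couplings. Below the smaller coupling the transition is of first order even at zero density, and the known formula for the critical temperature fails. With an external source there is at most one first-order line and at most one critical end point. The results also cover the Nambu-Jona-Lasinio and quark-meson gap equations with the same regularization.

## 1 Introduction

The Higgs boson has been observed [1, 2], but the Standard Model does not explain where its scalar sector comes from. One proposal, which goes back to Fairlie [3] and Ne'eman [4], places scalar and vector fields in a single gauge multiplet. In generalized Yang-Mills models of this kind, the symmetry can be broken dynamically by the Nambu-Jona-Lasinio (NJL) mechanism [5].

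Wang and Zhong [6] built a U(4) model of the strong interaction along these lines. Liu, Huang and Wang [7] studied it at finite temperature and zero density. They set the condensate to zero in the self-consistency equation and found $T_C=\sqrt3\,\Lambda/\pi$. This gives the transition temperature only if the condensate vanishes continuously, which was assumed there.

Equations of the same form occur in the NJL and quark-meson models [8, 9]. Jakovác, Patkós, Szép and Szépfalusy [10] located the second-order line and the tricritical point analytically by expanding in the condensate. The rest of the diagram is normally computed numerically for chosen parameters and cutoffs [9, 11], and a first-order transition at small chemical potential has been reported at very large coupling [12]. An expansion cannot exclude further minima at a large condensate. Indeed, in the two-component Gross-Neveu model the first-order line can detach from the second-order line [13]. For spin-imbalanced BCS theory, Lemm and Roos [14] proved that a first-order transition exists at small imbalance and low temperature. We know of no earlier proof of the whole phase diagram for the equations considered here.

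This paper gives such a proof. The key step is to write the cutoff as a fictitious occupation number and to compare it with the Fermi distribution. The comparison is of the single-crossing type familiar from the star ordering of distributions [15] and from total positivity [16], and all the inequalities needed are derived below. We will show that there are exactly three types of phase diagram, and we will give the couplings that separate them. We will also show that, with an external source, a triple point or a second critical end point never occurs.

## 2 The U(4) QCD Model and the Momentum Cutoff

We first recall the model [6, 7]. It contains eight vector fields $V_\mu=gV_\mu^aT^a$ and eight pseudo-scalar fields $P=gP^bT^b$, with the Lagrangian

$$
\mathcal L=-\bar\psi\gamma_\mu(\partial_\mu-iV_\mu)\psi-i\bar\psi Q_P\gamma_5P\psi-\frac1{2g^2}\widetilde{Tr}\big(\partial_\mu V_\nu-\partial_\nu V_\mu-i[V_\mu,V_\nu]\big)^2-\frac1{g^2}\widetilde{Tr}\big(\partial_\mu P-i[V_\mu,P]\big)^2 .\tag{1}
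$$

A singlet condensate $\langle P^0\rangle$ gives the quarks the mass $M=G_P\langle P^0\rangle/\sqrt8$, where $G_P=gQ_P$. In Euclidean form, the self-consistency equation (20) of [7] is

$$
g^2f\langle P^0\rangle^3=\frac12N_fG_P^2\langle P^0\rangle\int\frac{d^4p}{(2\pi)^4}\frac{\chi(p)}{p^2+M^2},\tag{2}
$$

where $f=f^{abc}f^{abc}$ and $\chi$ is the cutoff function. We take (2) as the definition of the mean-field problem. With $s=M^2$, its nonzero solutions satisfy

$$
\lambda s=v(s),\qquad \lambda=\frac{256\pi^2g^2f}{N_fG_P^4},\qquad v(s)=\frac1{\pi^2}\int d^4p\,\frac{\chi(p)}{p^2+s}.\tag{3}
$$

We allow any $\chi\ge0$ that equals 1 near $p=0$, does not increase along rays from the origin, and gives $v(0)<\infty$. Its angular average decreases from 1 to 0, so it is a superposition of sharp covariant cutoffs. Hence

$$
v(s)=\int\Big[\Lambda^2-s\ln\Big(1+\frac{\Lambda^2}{s}\Big)\Big]d\nu(\Lambda),\tag{4}
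$$

where $\nu$ is a probability measure supported away from zero. As $s\to0$,

$$
-v'(s)=\ln\frac{\Lambda_*^2}{s}+o(1),\qquad \ln\Lambda_*^2=\int\ln\Lambda^2\,d\nu-1 .\tag{5}
$$

The covariant cutoff $p^2<\Lambda^2$ has $v(0)=\Lambda^2$ and $\Lambda_*=\Lambda/\sqrt e$. The three-momentum cutoff $|\vec p\,|<\Lambda$ has $v(s)=4\int_0^\Lambda p^2(p^2+s)^{-1/2}dp$, so $v(0)=2\Lambda^2$ and $\Lambda_*=2\Lambda/e$. Equation (36) of [7] is twice the covariant integral, and the value of $T_C$ given there belongs to the three-momentum cutoff.

Next we introduce a temperature $T=1/\beta>0$ and a quark chemical potential $\mu\ge0$. The sum over the frequencies $(2n+1)\pi T$ [17] turns (3) into $F(s)=0$, where

$$
F(s)=r+\lambda s-v(s)+4\int_0^\infty\frac{p^2dp}{E}\left[\frac1{e^{\beta(E-\mu)}+1}+\frac1{e^{\beta(E+\mu)}+1}\right],\qquad E=\sqrt{p^2+s}.\tag{6}
$$

As in [7], the convergent thermal integral is not cut off. The constant $r$ is zero in the U(4) model. We keep it because $\lambda=0$, $r>0$ gives the NJL model, and general $r,\lambda$ give the quark-meson model with a cutoff. We assume that either $\lambda>0$ or $\lambda=0<r$. We also assume $r<v(0)$, so that the vacuum has a condensate.

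The effective potential is $N_f\Omega/8\pi^2$, with

$$
\Omega(s)=\int_0^sF(s')\,ds' ,\tag{7}
$$

and the equilibrium state is its global minimum on $s\ge0$. All results below concern this potential. Boson fluctuations and spatially modulated condensates [18] are not included.

## 3 The Self-Consistency Equation at Finite Temperature and Density

The square bracket in (6) equals $1-X(E)$, where

$$
X(E)=\frac{\sinh\beta E}{\cosh\beta E+\cosh\beta\mu}.\tag{8}
$$

To put the vacuum term in the same form, define

$$
Y(E)=\int y\,d\nu(\Lambda),\qquad y=\frac{3w-w^3}{2},\qquad w=\frac{E}{\sqrt{E^2+\Lambda^2}} .\tag{9}
$$

Then

$$
v(s)=4\int_0^\infty\frac{p^2dp}{E}\,[1-Y(E)].\tag{10}
$$

It suffices to check (10) for a single $\Lambda$. The $s$-derivative of the right side is $-2\int_0^\infty[1-y(M\cosh\theta)]d\theta$. Applying $s\,d/ds$ to this gives

$$
\int_0^\infty\frac{dy}{dE}\,dp=\frac32\int_0^\infty\frac{\Lambda^4dp}{(p^2+s+\Lambda^2)^{5/2}}=\frac{\Lambda^4}{(s+\Lambda^2)^2},
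$$

which is $sv''$ by (4). Both sides of (10) and their first derivatives vanish as $s\to\infty$, so the two sides agree.

Put $z=E^2$ and $\delta(z)=[Y(E)-X(E)]/E$. Substitution in (6) and an integration by parts give

$$
F(s)=r+\lambda s+4\int_0^\infty p^2\,\delta(s+p^2)\,dp,\tag{11}
$$

$$
F'(s)=\lambda-I(s),\qquad I(s)=2\int_0^\infty\delta(s+p^2)\,dp=\int_s^\infty\frac{\delta(z)\,dz}{\sqrt{z-s}} .\tag{12}
$$

Since $X$ and $Y$ are odd analytic functions of $E$, both $\delta$ and $F$ are analytic at the origin as well. This is the known cancellation of the vacuum and thermal logarithms [19]. Also, $\delta<0$ for large $z$, because $1-X$ decays exponentially while $1-Y$ is at least a constant times $E^{-4}$.

We now compare $X$ with $Y$. A dot will denote $E\,d/dE$. With $x=\beta E$ and $\kappa=\coth x-X$, differentiation of (8) gives

$$
\dot X=xX\kappa,\qquad E^2\frac{d^2X}{dE^2}=x^2X(1-X^2-3X\kappa).\tag{13}
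$$

Because $\cosh\beta\mu\ge1$, we have $X\le\tanh(x/2)$, that is, $x\ge2\,\mathrm{artanh}X$. In this range, at fixed $X$,

$$
\frac{\partial(x\kappa)}{\partial x}=\coth x-X-\frac{x}{\sinh^2x}\ \ge\ \frac1{\sinh x}-\frac x{\sinh^2x}>0 .\tag{14}
$$

Thus $\dot X$ is smallest at $x=2\,\mathrm{artanh}X$, and

$$
\dot X\ge(1-X^2)\,\mathrm{artanh}X .\tag{15}
$$

For a sharp cutoff, $\dot y$ is a function of $y$ alone:

$$
\dot y=A(y)=\frac32w(1-w^2)^2,\qquad A'(y)=1-5w^2,\qquad \frac{A(y)}{1-y^2}=\frac{6w}{4-w^2}.\tag{16}
$$

So $A$ is concave and $y-A(y)$ is increasing. Moreover $\mathrm{artanh}\,y>6w/(4-w^2)$ for $0<w<1$. Indeed, both sides vanish at $w=0$, and their $w$-derivatives satisfy

$$
\frac6{(1-w^2)(4-w^2)}>\frac{6(4+w^2)}{(4-w^2)^2}.
$$

From (15), and from Jensen's inequality for the measure $\nu$, we get

$$
\dot X>A(X),\qquad \dot Y\le A(Y).\tag{17}
$$

Wherever $X\le Y$, it follows that

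$$
X-\dot X<X-A(X)\le Y-A(Y)\le Y-\dot Y .
$$

Since $2z\delta'(z)=[(X-\dot X)-(Y-\dot Y)]/E$, this says

$$
\delta'(z)<0\quad\text{whenever } z>0 \text{ and } \delta(z)\ge0 .\tag{18}
$$

There is therefore a $z_0\ge0$ such that $\delta$ is positive and decreasing on $(0,z_0)$ and negative on $(z_0,\infty)$. For $s\ge z_0$, equation (12) gives $F'(s)>0$. For $0\le s<z_0$, we split $I$ at $z_0$, using the $p$-form below $z_0$ and the $z$-form above it. Since $\delta(z_0)=0$,

$$
I'(s)=2\int_0^{\sqrt{z_0-s}}\delta'(s+p^2)\,dp+\frac12\int_{z_0}^\infty\frac{\delta(z)\,dz}{(z-s)^{3/2}}<0 .\tag{19}
$$

We have obtained the first basic property.

**Property I.** *If $F'(s)\le0$ at some $s\ge0$, then $s<z_0$ and $F''>0$ on $[0,s]$. Hence $F$ is either increasing, or first decreasing and then increasing. The self-consistency equation has at most two nonzero solutions $s$.*

We also need to compare two thermal states. Let a tilde refer to $(\tilde T,\tilde\mu)$, with $\tilde T<T$ and any $\tilde\mu\ge0$. The function $X-\tilde X$ is negative for large $E$. At any of its positive zeros, (13) and (14) show that $\tilde X$ is steeper than $X$. So it has at most one positive zero $E_0$, and it is positive below $E_0$ and negative above. For $D=\tilde F-F$ we have, with $p=\sqrt{E^2-s}$,

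$$
D(s)=4\int_M^\infty(X-\tilde X)\,p\,dE,\qquad D'(s)=-2\int_M^\infty(X-\tilde X)\,\frac{dE}p .\tag{20}
$$

If $D(s)\ge0$, the zero $E_0$ must exist and exceed $M$. Put $p_0^2=E_0^2-s$. The factor $1/p-p/p_0^2$ has the same sign as $X-\tilde X$, so $D'(s)<-D(s)/2p_0^2\le0$. This gives the second property.

**Property II.** *If $\tilde T<T$, then $D'(s)<0$ wherever $D(s)\ge0$. In particular, $D$ can change sign only once, from positive to negative.*

## 4 The U(4) QCD Model at Finite Temperature and Density

Setting $s=0$ in (6), one finds

$$
F(0)=2\Big(\mu^2+\frac{\pi^2T^2}3-\mu_0^2\Big),\qquad \mu_0^2=\frac{v(0)-r}2 .\tag{21}
$$

Thus $F(0)$ vanishes on an ellipse, which meets the axis $\mu=0$ at $T_0=\sqrt3\,\mu_0/\pi$.

The thermal part of $F'(s)$ is

$$
-2\int_M^\infty\mathrm{arcosh}(E/M)\,dX=-2\int_0^\infty\ln(2E/M)\,dX+o(1)\qquad(M\to0).
$$

We combine this with (5) and the standard integral $\int_0^\infty\ln E\,dX=\ln2\pi T+\mathrm{Re}\,\Psi(\tfrac12+i\xi)$, where $\Psi$ is the digamma function and $\xi=\mu/2\pi T$. The result is

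$$
F'(0)=\lambda+2\ln\frac{\Lambda_*}{4\pi T}-2\,\mathrm{Re}\,\Psi\Big(\frac12+i\xi\Big).\tag{22}
$$

Equations (21) and (22) are the usual Landau coefficients (compare [10]). Properties I and II allow us to draw global conclusions from them.

By (8), $F(s)$ increases strictly with $\mu$. It also increases strictly with $T$: for $\tilde\mu=\mu$ we have $D(0)<0$, and Property II then gives $D<0$ everywhere. Furthermore, $F>0$ for all $s$ once $T$ or $\mu$ is large. This is because $r+\lambda s-v(s)>0$ outside a fixed bounded interval, and on that interval the thermal term grows uniformly without bound.

The broken region, where $\min\Omega<0$, therefore has the form $0<T<T_C$, $\mu<\mu_C(T)$. It contains the interior of the ellipse. By Property I, $\Omega$ has at most one local minimum with $s>0$. This minimum lies at the largest zero $s_+$ of $F$, and $F'(s_+)>0$. The condensate is thus analytic throughout the broken region, so no further transition occurs inside it.

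Let $b(T)$ be the value of $F'(0)$ on the ellipse. Two points of the ellipse have $D(0)=0$, so Property II gives $D'(0)<0$. Hence $b(T)$ is strictly increasing. From (22), $b(0^+)=\lambda-\lambda_2$ and $b(T_0)=\lambda-\lambda_1$, where

$$
\lambda_2=2\ln\frac{2\mu_0}{\Lambda_*},\qquad \lambda_1=\lambda_2-2\gamma_E-\ln\frac43 ,\tag{23}
$$

and $\gamma_E$ is Euler's constant. It is convenient to divide the ellipse into two parts.

(1) *The part $b\ge0$.* At such a point $(T_*,\mu)$, Property I gives $F>0$ for all $s>0$. The point therefore lies on the phase boundary, and there is no nonzero solution at larger $T$ or $\mu$. Inside the ellipse there is exactly one nonzero solution. It tends to zero at this point, since its limit must be a zero of $F$. As $T\uparrow T_*$ at fixed $\mu$, Taylor expansion of $F$ gives

$$
M^2\simeq\frac{2\pi^2(T_*^2-T^2)}{3b}\quad(b>0),\qquad M^4\simeq\frac{4\pi^2(T_*^2-T^2)}{3F''(0)}\quad(b=0).\tag{24}
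$$

In the second formula $F''(0)>0$ by Property I, so the tricritical point is never degenerate.

(2) *The part $b<0$.* Here $\Omega<0$ for small $s>0$, so the phase boundary lies strictly outside the ellipse. At a boundary point outside the ellipse $F(0)>0$, and $s=0$ is a strict local minimum. The minima approached from the broken side cannot tend to zero, so $\Omega(s_+)=\Omega(0)=0$ with $s_+>0$. The transition is of first order. The function $\Omega(s_+)$ is analytic, increases strictly with $T$ and $\mu$, and has a positive $\mu$-derivative for $\mu>0$. Its zero set is thus a strictly decreasing curve, analytic for $\mu>0$.

If $b$ vanishes, the two parts of the boundary meet at that point. Otherwise the first-order line would accumulate at a larger $\mu$ at the same temperature, where $F>0$ for all $s\ge0$.

Finally, take two points of the first-order line with $\tilde T<T$, and put $G(s)=\int_0^sD=\tilde\Omega(s)-\Omega(s)$. Minimality gives $G(s_+)\ge0\ge G(\tilde s_+)$. By Property II, $G(s_+)\ge0$ forces $G>0$ on $(0,s_+)$, so $\tilde s_+\ge s_+$. Equality would give $D(s_+)=0$, hence $D>0$ on $[0,s_+)$ and $G(\tilde s_+)>0$, a contradiction. Thus $\tilde s_+>s_+$.

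Collecting these facts, we arrive at the main result.

**Theorem 1.** *The broken and symmetric phases are separated by one continuous, strictly decreasing curve, and there is no other transition. Exactly one of the following cases occurs.*

*(a) If $\lambda\ge\lambda_2$, the curve is the ellipse $\mu^2+\pi^2T^2/3=\mu_0^2$. The transition is of second order, with exponent $1/2$.*

*(b) If $\lambda_1\le\lambda<\lambda_2$, there is exactly one tricritical point, with exponent $1/4$. It lies at*

$$
T_t=\frac{\mu_0}{2\pi\sqrt{\xi^2+1/12}},\qquad\mu_t=2\pi T_t\,\xi,\qquad 2\,\mathrm{Re}\,\Psi\Big(\frac12+i\xi\Big)-\ln\Big(\xi^2+\frac1{12}\Big)=\lambda-\lambda_2 ,\tag{25}
$$

*where the last equation has a unique root $\xi\ge0$. For $T>T_t$ the curve is the ellipse and the transition is of second order. For $T<T_t$ the curve lies outside the ellipse and the transition is of first order.*

*(c) If $\lambda<\lambda_1$, the whole curve lies outside the ellipse and the transition is of first order, also at $\mu=0$.*

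*In particular, $T_C=T_0$ if $\lambda\ge\lambda_1$, and $T_C>T_0$ otherwise. Along the first-order line, the jump of the condensate grows strictly as $T$ decreases.*

For the U(4) model, where $r=0$, the constants are as follows.

| Cutoff | $T_0$ | $\mu_0$ | $\lambda_1$ | $\lambda_2$ |
|---|---|---|---|---|
| covariant | $\sqrt{3/2}\,\Lambda/\pi$ | $\Lambda/\sqrt2$ | $1+\ln\frac32-2\gamma_E\approx0.251$ | $1+\ln2$ |
| three-momentum | $\sqrt3\,\Lambda/\pi$ | $\Lambda$ | $2+\ln\frac34-2\gamma_E\approx0.558$ | $2$ |

With the three-momentum cutoff, the formula $T_C=\sqrt3\,\Lambda/\pi$ of [7] is therefore correct if and only if

$$
N_fG_P^4\le\frac{256\pi^2g^2f}{2+\ln(3/4)-2\gamma_E}.\tag{26}
$$

For a stronger quark coupling, the condensate survives above that temperature and then disappears discontinuously.

In [7] the gauge boson mass is identified with $M_P=gf^{1/2}\langle P^0\rangle$, and the quark potential with

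$$
V(R)\propto-\frac{K_1}R+4\pi f^{-1/2}M_P(M_PR+1)e^{-M_PR}.\tag{27}
$$

Theorem 1 does not rely on these identifications, since the singlet commutes with all the generators and the symmetry it breaks directly is parity. If they are adopted, (27) is a pure Coulomb potential throughout the symmetric region. Its second term vanishes with exponent $1/2$ on the second-order line and $1/4$ at the tricritical point, and it is switched off abruptly on the first-order line.

## 5 The U(4) QCD Model with an External Source

We now couple a constant source to $P^0$. The potential and the self-consistency equation become

$$
\Phi(s)=\Omega(s)-2h\sqrt s,\qquad H(s)\equiv\Phi'(s)=F(s)-\frac h{\sqrt s}=0,\qquad h>0 .\tag{28}
$$

This is also the NJL equation with a current quark mass $m$, for which $h=rm$. To count its solutions we need a comparison involving one more derivative. Put

$$
X_1=3X+\dot X,\qquad Y_1=3Y+\dot Y,\qquad y_1=3y+\dot y .
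$$

The inequality $X\le\tanh(x/2)$ is equivalent to $2X\kappa\le1-X^2$. Hence (13) gives

$$
\dot X_1-4\dot X+\frac{2X\dot X^2}{1-X^2}=\frac{x^2X\,(1-X^2-X\kappa)(1-X^2-2X\kappa)}{1-X^2}\ge0 .\tag{29}
$$

For a sharp cutoff, $\dot y_1=\dot y\,(4-5w^2)$, so $y_1$ increases up to its maximum at $w_0=2/\sqrt5$. For $0\le w\le w_0$ we write $\dot y_1=B(y_1)$. Then

$$
B\ge0,\qquad B'(y_1)=1-7w^2-\frac{2w^2}{4-5w^2}.\tag{30}
$$

So $B$ is concave and $y_1-B(y_1)$ is increasing. For $w>w_0$ we have $\dot y_1<0\le B(y_1)$. Jensen's inequality therefore gives

$$
\dot Y_1\le B(Y_1).\tag{31}
$$

Suppose that $X\le Y$ and $X_1\le Y_1$ at some $E>0$. We first show that $X<0.98$. Since $\dot y/(1-y)=3w(1+w)^2/(2+w)\le4$, we have $Y_1-3\le1-Y$. If $X\ge0.98$, then $(1+X)\,\mathrm{artanh}X\ge0.99\ln99>4$. By (15) this would give $X_1-3>1-X\ge1-Y\ge Y_1-3$, a contradiction.

Thus $X<0.98<y(w_0)=11/(5\sqrt5)$. Choose $w\le w_0$ with $y_1(w)=X_1$. The function $3y+A(y)$ increases on $[0,y(w_0)]$, and $3X+A(X)<X_1$ by (17). Hence $X<y(w)$.

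Now define, for $0\le t<1$,

$$
\Gamma(t)=4(X_1-3t)-\frac{2t(X_1-3t)^2}{1-t^2},\qquad \sigma=\frac{X_1-3t}{1-t^2}.
$$

This function is decreasing, because

$$
\Gamma'(t)=-12+12t\sigma-2(1+t^2)\sigma^2\le-12+\frac{18t^2}{1+t^2}<0 .
$$

Using (29) and (16), we find

$$
\dot X_1\ge\Gamma(X)>\Gamma(y)=\dot y\left[4-\frac{6w^2(3-w^2)}{4-w^2}\right]>\dot y\,(4-5w^2)=B(X_1).\tag{32}
$$

Together with (30) and (31), this yields $X_1-\dot X_1<Y_1-\dot Y_1$. In terms of

$$
\delta_1(z)=\frac{Y_1-X_1}E=4\delta+2z\delta'=\frac{2W'(z)}z,\qquad W(z)=z^2\delta(z),
$$

we have shown that

$$
\delta_1'(z)<0\quad\text{whenever } 0<z\le z_0 \text{ and } \delta_1(z)\ge0 .\tag{33}
$$

An integration by parts in (12) gives

$$
3F'+2sF''=3\lambda-I_1(s),\qquad I_1(s)=2\int_0^\infty\delta_1(s+p^2)\,dp .\tag{34}
$$

Assume $F'(0)<0$, so that $z_0>0$ and $\delta_1(0)>0>\delta_1(z_0)$. By (33), $\delta_1$ is positive and decreasing up to a point $z_1<z_0$, and negative on $(z_1,z_0]$. Thus $W$ decreases on $[z_1,z_0]$ and is negative beyond $z_0$. For $z_1\le a<z_0$ it follows that $W(z)<W(a)$ for all $z>a$. Consequently

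$$
\int_a^\infty W'\omega\,dz=-\int_a^\infty[W(z)-W(a)]\,\omega'\,dz<0\tag{35}
$$

for each of the two decreasing weights $\omega$ used next, for which the boundary terms vanish.

For $z_1\le s<z_0$, the choice $a=s$, $\omega=z^{-1}(z-s)^{-1/2}$ gives $I_1(s)<0$. For $s<z_1$, we split $I_1$ at $z_1$ as in (19) and choose $a=z_1$, $\omega=z^{-1}(z-s)^{-3/2}$. This gives

$$
I_1'(s)=2\int_0^{\sqrt{z_1-s}}\delta_1'(s+p^2)\,dp+\int_{z_1}^\infty W'\omega\,dz<0 .
$$

So $3F'+2sF''$ starts negative, increases on $[0,z_1]$, and is positive on $[z_1,z_0)$. Since it equals $2s^{-1/2}(s^{3/2}F')'$, we have the third property.

**Property III.** *On the interval where $F'<0$, the function $s^{3/2}F'(s)$ first decreases strictly and then increases strictly.*

Consider the set

$$
U=\{s>0:H'(s)\le0\}=\{s>0:s^{3/2}F'(s)\le-h/2\}.
$$

By Property III, $U$ is empty, a point, or a closed interval with $H'<0$ in its interior. Hence $H$ has at most three zeros and $\Phi$ has at most two local minima. The set $U$ grows with $\mu$, because $F'$ decreases with $\mu$. Since $F$ increases strictly with $T$ and $\mu$, raising either variable moves every global minimizer of $\Phi$ strictly below all the previous ones. The minimizers tend to zero as $T$ or $\mu$ tends to infinity.

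We call $(T,\mu)$ a *coexistence point* if there are two global minimizers $s_-<s_+$. In that case $H$ has three zeros, $U$ lies between $s_-$ and $s_+$, and $H'(s_\pm)>0$. We call it a *critical point* if there is a single minimizer $s_-=s_+$ at which $H'=0$. In that case $U=\{s_-\}$, since otherwise $H$ would not change sign there. Both kinds of point will be called *singular*, and for both

$$
\emptyset\ne U\subset[s_-,s_+].\tag{36}
$$

The remaining points form an open set, on which the condensate is analytic. We locate the singular points in three steps.

(1) *At each temperature at most one $\mu$ is singular.* Two singular values of $\mu$ would have disjoint intervals $[s_-,s_+]$, by the monotonicity of the minimizers. But their sets $U$ are nested and nonempty, which contradicts (36).

(2) *A singular point forces coexistence at every lower temperature.* Let $(T,\mu)$ be singular and $\tilde T<T$. The difference $D$ is negative for $\tilde\mu=\mu$ and tends to $+\infty$ as $\tilde\mu\to\infty$. So there is a value $\tilde\mu=\hat\mu$ at which $\int_{s_-}^{s_+}D\,ds=0$, or $D(s_-)=0$ in the critical case.

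If $s_-<s_+$, Property II shows that at $\hat\mu$

$$
\tilde H(s_-)>0>\tilde H(s_+),\qquad \tilde\Phi(s)\ge\tilde\Phi(s_-)=\tilde\Phi(s_+)\quad\text{on }[s_-,s_+].
$$

For $\tilde\mu\le\hat\mu$, the relations $\tilde\Phi(s)\ge\tilde\Phi(s_+)$ and $\tilde H(s_+)<0$ persist. For $\tilde\mu\ge\hat\mu$, the relations $\tilde\Phi(s)\ge\tilde\Phi(s_-)$ and $\tilde H(s_-)>0$ persist. If $s_-=s_+$, this point is stationary only at $\hat\mu$, where $\tilde H'=D'<0$. In every case, no point of $[s_-,s_+]$ is a global minimizer at temperature $\tilde T$, whatever the value of $\tilde\mu$.

The minimizers lie above this interval for $\tilde\mu=\mu$ and below it for large $\tilde\mu$. Since limits of minimizers are minimizers, some $\tilde\mu>\mu$ has one on each side. This is a coexistence point with $\tilde s_-<s_-\le s_+<\tilde s_+$.

(3) *The end of the line.* By steps (1) and (2), the singular points, if any, form a strictly decreasing curve whose intervals $[s_-,s_+]$ shrink as $T$ rises. Its temperatures are bounded, because $s_-$ increases along the curve while all minimizers tend to zero as $T\to\infty$. The singular set is closed, so these temperatures fill an interval $(0,T_E]$.

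At a coexistence point with $\mu>0$, the difference $\Phi(s_+)-\Phi(s_-)$ has the $\mu$-derivative $\int_{s_-}^{s_+}\partial_\mu F\,ds>0$. The implicit function theorem then continues the curve analytically in both directions. Hence the point at $T_E$ either lies on the axis $\mu=0$ or is critical. By step (2), no critical point occurs below $T_E$.

It remains to show that the critical point exists when $\lambda_1<\lambda<\lambda_2$ and $h$ is small. Fix a first-order point of Theorem 1(b), with jump $s_+$. As $h\to0$, the minimizers of $\Phi$ approach those of $\Omega$ uniformly in a small interval of $\mu$ around this point. They must therefore pass from above $s_+/2$ to below it without taking that value, so a coexistence point exists.

Suppose the line reached $\mu=0$. There, some $s$ would satisfy $H(s)=0$ and $H'(s)\le0$, so that $F(s)+2sF'(s)\le0$ with $F(s)>0$. Property I would then give

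$$
F'(0)<0,\qquad F(0)\le3s\,|F'(0)| .\tag{37}
$$

On this axis $F'(0)=\lambda-\lambda_1-2\ln(T/T_0)$, so (37) requires $T>T_0e^{(\lambda-\lambda_1)/2}>T_0$. At these temperatures $F$ exceeds a positive constant for all $s$, and hence $s=h^2/F(s)^2=O(h^2)$ uniformly. But by (21), the ratio $F(0)/|F'(0)|$ is bounded away from zero there. This contradicts (37) for small $h$. We have thus proved the following.

**Theorem 2.** *For every $h>0$, the self-consistency equation (28) has at most three solutions with $M>0$. The condensate is analytic except on at most one first-order line. This line is strictly decreasing, extends down to $T\to0$, and carries a jump that shrinks strictly as $T$ rises. It ends either on the axis $\mu=0$ or at a critical end point, which is then the only critical point. There is no triple point. If $\lambda_1<\lambda<\lambda_2$ and $h$ is sufficiently small, the line exists and ends at exactly one critical end point, with $T_E>0$ and $\mu>0$.*
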